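\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\DD}{{\mathbb D}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\psh}{PSH}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\phi}{\varphi}

\begin{document}
\title[Hulls of graphs with polar singularities]
{An elementary determination of the pluripolar hull of a graph with polar singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Suppose that $f$ is holomorphic in a planar open set except on a relatively closed polar set. Edigarian and Wiegerinck proved that over each singular point the pluripolar hull of the graph of $f$ consists of the interior values of $f$, and that there is at most one such value. We give a short proof, which uses only classical potential theory in the plane together with maxima and sums of plurisubharmonic functions.
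\end{abstract}

\maketitle

\section{Introduction}
Let $D\subset\CC$ be open, let $A$ be a relatively closed polar subset of $D$, and let $\Gamma$ be the graph of a function $f$ holomorphic on $D\setminus A$. Edigarian and Wiegerinck \cite{EW1} found, contrary to a conjecture of Levenberg, Martin and Poletsky \cite{LMP}, that the graph of a non-extendable holomorphic function can be smaller than its pluripolar hull. In \cite{EW2} they characterized the points $z_0\in A$ over which the hull $\Gamma^*_{D\times\CC}$ is empty. In \cite{EW3} they determined the fiber over every $z_0\in A$: it is the set of \emph{interior values} of $f$ at $z_0$, and it has at most one element.

The purpose of this note is a simpler proof of the last result. It appears in Section 4 as Theorem \ref{main}, and its companion for hulls in $D\times U$, $U\subset\CC$ open, as Theorem \ref{relative}. These correspond to Theorems 5.10 and 5.11 of \cite{EW3}. (We use the numbering of the arXiv versions of \cite{EW2,EW3}.)

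The proof in \cite{EW3} rests on the results of Levenberg and Poletsky \cite{LP} on pluriharmonic measure and negative hulls, on a localization principle, on a continuity theorem for harmonic measure at polar boundary sets, and on the complete pluripolarity of $\Gamma\cup(A\times\CC)$, obtained in \cite{EW2} by rapid rational approximation. Uniqueness of the interior value is derived there from the Gamelin--Garnett theory of distinguished homomorphisms \cite{GG}. We use none of these. Instead we show that if $w_0$ is not the fine limit of $f$ at $z_0$, then one can write down a plurisubharmonic function that is $-\infty$ on $\Gamma$ and finite at $(z_0,w_0)$. Its building block is the single maximum \eqref{max}. Uniqueness then needs no separate argument, since a function has at most one fine limit.

Fine analytic continuation was brought into this subject by Edlund and J\"oricke \cite{EJ} and developed in \cite{EEW,W2,W3}, mainly as a way of producing points of the hull. We therefore claim no novelty for the fine point of view. Our contribution is the direct exclusion of all other points.

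Section 2 contains two lemmas on thin sets, and Section 3 the construction just described. In Section 4 we show that interior values lie in the hull, by a translation argument taken from \cite{EW2,EW3}, and deduce the theorems.

Throughout, $D$, $A$, $f$, $\Gamma$ are as above and $z_0\in A$. We write $\DD(a,r)$ for the open disc with center $a$ and radius $r$, and abbreviate $\{z\in D\setminus A: f(z)\notin V\}$ to $\{f\notin V\}$, and so on. The pluripolar hull $E^*_\Omega$ of a pluripolar set $E\subset\Omega$ is the set of points of $\Omega$ at which every $u\in\psh(\Omega)$ with $u|_E=-\infty$ equals $-\infty$. We allow (pluri)subharmonic functions to be identically $-\infty$ on components; by Josefson's theorem \cite{K} this convention does not affect hulls.

\section{Thin sets and harmonic measure}
A set $E\subset\CC$ is \emph{thin} at $z_0$ if there is a subharmonic function $v$ on a neighborhood of $z_0$ such that $v(z_0)>0$ and $v<0$ at all points of $E\setminus\{z_0\}$ in that neighborhood. The \emph{harmonic measure} of a closed disc $B$ in an open set $\Omega\subset\CC$ is
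\[
\omega(z,B,\Omega)=\inf\{-s(z): s\text{ subharmonic on }\Omega,\ s\le0,\ s|_B\le-1\}.
\]
We need the following textbook facts; see \cite[Chapters 3--5]{R}.
\begin{enumerate}
\item[(a)] A finite union of sets thin at $z_0$ is thin at $z_0$. The set $A$ is thin at $z_0$, and a neighborhood of $z_0$ is not.
\item[(b)] The Dirichlet problem is solvable on a disc from which finitely many closed discs have been removed.
\item[(c)] If a subharmonic function on a bounded open set is bounded above and has $\limsup\le0$ at all boundary points but one, then it is $\le0$.
\item[(d)] (Evans) For every compact polar set $P$ there is a subharmonic function on $\CC$ that equals $-\infty$ on $P$ and is harmonic on $\CC\setminus P$.
\item[(e)] A polar set has length zero. Hence there are arbitrarily small circles about $z_0$ that miss $A$.
\end{enumerate}

We say that $w_0\in\CC$ is the \emph{fine limit} of $f$ at $z_0$ if $\{|f-w_0|\ge r\}$ is thin at $z_0$ for every $r>0$. There is at most one fine limit, since otherwise $D$ would be the union of three sets thin at $z_0$, contrary to (a).

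\begin{lemma}\label{nonthin}
Let $F\subset\CC$ be open and not thin at $z_0$, let $\Delta$ be an open disc centered at $z_0$, and let $\eps>0$. There are a compact set $K\subset F$ and a continuous function $\phi:\CC\to[-1,0]$, subharmonic on $\CC\setminus K$, such that $\phi=-1$ outside $\Delta$ and $\phi(z_0)>-\eps$.
\end{lemma}

\begin{proof}
Write $F\cap\Delta$ as an increasing union of sets $K_n$, each a finite union of closed discs. By (b) there is a continuous $\phi_n:\CC\to[-1,0]$ that is $0$ on $K_n$, is $-1$ outside $\Delta$, and is harmonic on $\Delta\setminus K_n$. It is subharmonic on $\CC\setminus K_n$ and superharmonic on $\Delta$. By the maximum principle, the $\phi_n$ increase on $\Delta$ to a superharmonic function $g\le0$, which vanishes on $F\cap\Delta$. If $g(z_0)<0$, then $v=\frac12g(z_0)-g$ would show that $F$ is thin at $z_0$. So $g(z_0)=0$, and we take $K=K_n$, $\phi=\phi_n$ with $n$ large.
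\end{proof}

The second lemma is a variant of \cite[Proposition 3.8]{EW2}.

\begin{lemma}\label{thin}
Let $\Omega\subset\CC$ be an open set whose complement is thin at $z_0$. There are a closed disc $B\subset\Omega$ and points $z_k\in\Omega$ with $z_k\to z_0$ and $\inf_k\omega(z_k,B,\Omega)>0$.
\end{lemma}

\begin{proof}
Choose a disc $\Delta$ centered at $z_0$ and a subharmonic function $v\le1$ near $\overline\Delta$ with $v(z_0)>0$ and $v<0$ on $\overline\Delta\setminus(\Omega\cup\{z_0\})$. The compact subset $\partial\Delta\cap\{v\ge0\}$ of $\Omega$ is covered by closed discs $B_1,\dots,B_n\subset\Omega$. If $s_i$ competes in the definition of $\omega(\cdot,B_i,\Omega)$, then $v+\sum s_i$ has $\limsup\le0$ at every boundary point of $\Omega\cap\Delta$ other than $z_0$. By (c),
\[
v\le\sum_{i=1}^n\omega(\cdot,B_i,\Omega)\quad\text{on }\Omega\cap\Delta.
\]
The sub-mean value inequality provides points $z_k\in\Delta\setminus\{z_0\}$ with $z_k\to z_0$ and $v(z_k)\ge v(z_0)$. They lie in $\Omega$, and for some $i$ we have $\omega(z_k,B_i,\Omega)\ge v(z_0)/n$ along a subsequence.
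\end{proof}

\section{Separating a point from the graph}
The main step is the following.

\begin{theorem}\label{sep}
If $(z_0,w_0)\in\Gamma^*_{D\times\CC}$, then $w_0$ is the fine limit of $f$ at $z_0$.
\end{theorem}

We prepare the proof with two lemmas. In both, $X\Subset D\times\CC$ is an open set containing $(z_0,w_0)$, and $0<\eps<\frac13$. We fix a compact set $Q\subset D$ and a closed disc $W$ with $X\subset Q\times W$. The first lemma takes the place of the complete pluripolarity of $\Gamma\cup(A\times\CC)$.

\begin{lemma}\label{psi}
Let $M\subset(D\setminus A)\times\CC$ be compact and disjoint from $\Gamma$. There is a continuous $\psi\in\psh(X)$ with $-1\le\psi\le3\eps$, such that $\psi=-1$ on $\Gamma\cap X$ and $\psi>0$ on $M\cap X$.
\end{lemma}

\begin{proof}
Let $h$ be the function given by (d) for $P=A\cap Q$. After subtracting a constant and multiplying by a small positive number, we have $h\le0$ on $Q$ and $h(z)>-\eps$ for $(z,w)\in M$. The compact set $Q'=\{z\in Q:h(z)\ge-3\}$ misses $A$, so $f$ is bounded on it. Hence for small $\delta>0$,
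\[
\delta\log|w-f(z)|\le\eps\ \text{ on }Q'\times W,\qquad
\delta\log|w-f(z)|\ge-\eps\ \text{ on }M.
\]
On the open part of $X$ where $h(z)>-3$, put
\[
\psi(z,w)=\max\{-1,\ h(z)+\delta\log|w-f(z)|+2\eps\}.
\]
This equals $-1$ where $-3<h(z)<-2$. It therefore stays continuous and plurisubharmonic when extended by $-1$ to the rest of $X$. The required inequalities are immediate.
\end{proof}

Call $a\in\widehat\CC=\CC\cup\{\infty\}$ a \emph{fine cluster value} of $f$ at $z_0$ if, for every neighborhood $N$ of $a$, the set $\{f\in N\}$ is not thin at $z_0$.

\begin{lemma}\label{barrier}
Suppose that $f$ has a fine cluster value $a\ne w_0$ at $z_0$, and let $\Delta$ be an open disc centered at $z_0$. There is $u\in\psh(X)$ with $-1\le u\le3\eps$ and $u(z_0,w_0)>-2\eps$, such that $u=-1$ at all points $(z,w)\in\Gamma\cap X$ with $z\notin\Delta$.
\end{lemma}

\begin{proof}
If $a=\infty$, put $\chi=0$. Otherwise put $\chi(w)=\eta\log(|w-a|/C)$, with $C$ large and then $\eta>0$ small. In either case $\chi$ is subharmonic on $\CC$, $\chi\le0$ on $W$, $\chi(w_0)>-\eps$, and the compact set
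\[
W'=\{w\in W:\chi(w)\ge-1\}
\]
does not contain $a$. Thus the open set $F=\{f\notin W'\}$ is not thin at $z_0$. Take $K\subset F$ and $\phi$ from Lemma \ref{nonthin}. The compact set $M=K\times W'$ lies in $(D\setminus A)\times\CC$ and misses $\Gamma$, so Lemma \ref{psi} gives a function $\psi$. Define
\begin{equation}\label{max}
u(z,w)=\max\{\phi(z)+\chi(w),\ \psi(z,w)\},\qquad (z,w)\in X.
\end{equation}
Where $z\notin K$, both entries are plurisubharmonic. Where $z\in K$, the second entry is strictly larger:
\[
\phi+\chi\le0<\psi\ \text{ if }w\in W',\qquad
\phi+\chi<-1\le\psi\ \text{ if }w\notin W'.
\]
Since $\phi+\chi-\psi$ is upper semicontinuous, $u=\psi$ near such points. Hence $u\in\psh(X)$.

Clearly $-1\le u\le3\eps$ and $u(z_0,w_0)\ge\phi(z_0)+\chi(w_0)>-2\eps$. At a point of $\Gamma\cap X$ with $z\notin\Delta$ we have $\phi+\chi\le-1=\psi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sep}]
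Suppose that $\{|f-w_0|\ge r\}$ is not thin at $z_0$ for some $r>0$. Then the compact set $\widehat\CC\setminus\DD(w_0,r)$ contains a fine cluster value. Indeed, otherwise it would be covered by finitely many open sets whose preimages are thin at $z_0$, contrary to (a). So Lemma \ref{barrier} applies.

Let $\rho$ be a continuous plurisubharmonic exhaustion function of $D\times\CC$ with $\rho(z_0,w_0)=0$. For instance, add a constant to $|z|^2+|w|^2-\log\dist(z,\partial D)$, omitting the last term if $D=\CC$. For $j\ge1$ put $X_j=\{\rho<j\}$ and $\eps_j=4^{-j}$, and let $u_j$ be given by Lemma \ref{barrier} for $X=X_{j+1}$, $\eps=\eps_j$ and $\Delta=\DD(z_0,1/j)$. Set
\[
\tilde u_j=\begin{cases}
\max\{u_j,\ 3(\rho-j)-1\}&\text{on }X_{j+1},\\
3(\rho-j)-1&\text{elsewhere in }D\times\CC.
\end{cases}
\]
Since $|u_j|\le1$, we have $\tilde u_j=3(\rho-j)-1$ where $\rho>j+\frac23$, and $\tilde u_j=u_j$ on $X_j$. In particular $\tilde u_j\in\psh(D\times\CC)$. In the series
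\[
u=\sum_{j=1}^\infty(\tilde u_j-3\eps_j)
\]
the terms with $j\ge m$ are $\le0$ on $X_m$, so $u\in\psh(D\times\CC)$. Every point of $\Gamma$ has $z\ne z_0$, so at such a point all but finitely many terms are $\le-1$. Thus $u=-\infty$ on $\Gamma$, while $u(z_0,w_0)\ge-5\sum\eps_j>-\infty$. Hence $(z_0,w_0)\notin\Gamma^*_{D\times\CC}$.
\end{proof}

\begin{remark}
Gluing by a maximum also underlies the localization principles of \cite{W1,EW2,EW3}. Evans' function is used in \cite{EW2}, and the term $\chi$ plays the role of the removal of a horizontal line in \cite[Lemma 5.12]{EW3}. The final summation over an exhaustion is a standard device, cf.\ \cite{Z,LP}.
\end{remark}

\section{Interior values and the hull}
We recall the notion introduced in \cite{EW3}.

\begin{definition}
Let $V\subset\CC$ be bounded and open, and put $\Omega_V=\{f\in V\}$. Denote by $L(V)$ the set of all limits $\lim f(z_k)$, where $z_k\in\Omega_V$, $z_k\to z_0$, and
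\begin{equation}\label{int}
\alpha:=\inf_k\omega(z_k,B,\Omega_V)>0
\end{equation}
for some closed disc $B\subset\Omega_V$. The set of \emph{interior values} of $f$ at $z_0$ is
\[
L_{z_0}(f;D)=\bigcup_{R>0}L(\DD(0,R)).
\]
\end{definition}

For an open set $U\subset\CC$, let
\[
H(U)=\big\{w\in U:(z_0,w)\in\big(\Gamma\cap(D\times U)\big)^*_{D\times U}\big\}
\]
be the fiber of the hull over $z_0$. Restricting plurisubharmonic functions shows that $H(U)\subset H(\CC)$. The proof of the second part of the next proposition follows \cite[Proposition 4.1]{EW2} and \cite[Proposition 2.1]{EW3}.

\begin{prop}\label{lower}
Let $V\Subset U\subset\CC$ be open sets.
\begin{enumerate}
\item If $\{f\notin V\}$ is thin at $z_0$, then $L(V)\neq\varnothing$.
\item $L(V)\subset H(U)\cap\overline V$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) By (a), the complement of $\Omega_V$ is thin at $z_0$. Apply Lemma \ref{thin} and pass to a subsequence along which the bounded sequence $f(z_k)$ converges.

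(2) Let $w_0=\lim f(z_k)$ with $z_k$, $B$, $\alpha$ as in \eqref{int}. Clearly $w_0\in\overline V$. Let $u\in\psh(D\times U)$ equal $-\infty$ on $\Gamma\cap(D\times U)$. By (e) there is an open disc $\Delta\Subset D\setminus B$ centered at $z_0$ with $\partial\Delta\cap A=\varnothing$. We may assume that $u\le0$ near $\overline\Delta\times\overline V$.

Fix $N>0$. We have $u<-N$ near the compact set $\Gamma\cap(\partial\Delta\times\overline V)$. Hence, for large $k$, the function
\[
s(z)=\frac1N\,u\big(z+z_0-z_k,\ f(z)+w_0-f(z_k)\big)
\]
is subharmonic and $\le0$ near $\Omega_V\cap\overline\Delta$, and $s<-1$ on $\Omega_V\cap\partial\Delta$. The function equal to $\max\{s,-1\}$ on $\Omega_V\cap\Delta$ and to $-1$ on $\Omega_V\setminus\Delta$ is then subharmonic, and competes in the definition of $\omega(\cdot,B,\Omega_V)$. Since $z_k\in\Delta$ for large $k$, we get
\[
u(z_0,w_0)=Ns(z_k)\le-N\omega(z_k,B,\Omega_V)\le-N\alpha.
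\]
Letting $N\to\infty$ gives $u(z_0,w_0)=-\infty$.
\end{proof}

\begin{theorem}\label{main}
Let $D\subset\CC$ be open, $A\subset D$ relatively closed and polar, $f$ holomorphic on $D\setminus A$, and $z_0\in A$. Then
\[
\Gamma^*_{D\times\CC}\cap(\{z_0\}\times\CC)=\{z_0\}\times L_{z_0}(f;D),
\]
and this set has at most one point. More precisely, it is $\{(z_0,w_0)\}$ if $f$ has the fine limit $w_0\in\CC$ at $z_0$, and it is empty if $f$ has no finite fine limit there.
\end{theorem}

\begin{proof}
Let $\Lambda\subset\CC$ be the set of fine limits of $f$ at $z_0$; it has at most one element. Proposition \ref{lower}(2) and Theorem \ref{sep} give
\[
L_{z_0}(f;D)\subset H(\CC)\subset\Lambda.
\]
If $\Lambda=\{w_0\}$ and $R>|w_0|$, then $\{f\notin\DD(0,R)\}$ is thin at $z_0$, so $L_{z_0}(f;D)\ne\varnothing$ by Proposition \ref{lower}(1). Thus the three sets coincide in all cases.
\end{proof}

\begin{theorem}\label{relative}
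In the setting of Theorem \ref{main}, let $U\subset\CC$ be open. The following are equivalent.
\begin{enumerate}
\item $H(U)=\varnothing$.
\item $U$ is the union of an increasing sequence of open sets $V_j\Subset U$ such that no set $\{f\notin V_j\}$ is thin at $z_0$.
\item There is no open $V\Subset U$ for which $\{f\notin V\}$ is thin at $z_0$.
\end{enumerate}
If $\{f\notin V\}$ is thin at $z_0$ for an open $V\Subset U$, then $H(U)$ is a single point of $\overline V$.
\end{theorem}

\begin{proof}
The last assertion follows from Proposition \ref{lower} and $H(U)\subset H(\CC)$. It shows that (1) implies (3), and (3) trivially implies (2). Assume (2) and let $w_0\in H(U)$. By Theorem \ref{sep}, $w_0$ is the fine limit of $f$ at $z_0$. Some $V_j$ is a neighborhood of $w_0$, so $\{f\notin V_j\}$ is thin at $z_0$, a contradiction.
\end{proof}

\begin{remark}
In the arXiv version of \cite[Theorem 5.11]{EW3}, conditions (2) and (3) are printed with $\{f\in U\setminus V\}$, while the last assertion and its proof use $\{f\notin V\}$. The latter is the correct form. For $f(z)=1/z$, $z_0=0$ and $U=\DD(0,1)$, condition (1) holds, although $\{f\in U\}$ stays away from $0$.
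\end{remark}

\begin{remark}
Theorem \ref{sep} also determines the hull over a point $\zeta\in D\setminus A$. Adding $\zeta$ to $A$ removes one point from $\Gamma$. This does not change the hull, because $u(z,f(z))$ is subharmonic near $\zeta$ for every $u\in\psh(D\times\CC)$. So the fiber over $\zeta$ is $\{f(\zeta)\}$, as was shown in \cite{EW2}. Altogether, $\Gamma^*_{D\times\CC}$ is the graph of the finite fine limits of $f$ in $D$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{EEW} A.~Edigarian, S.~El Marzguioui and J.~Wiegerinck, \emph{The image of a finely holomorphic map is pluripolar}, arXiv:math/0701136.

\bibitem{EW1} A.~Edigarian and J.~Wiegerinck, \emph{Graphs that are not complete pluripolar}, Proc. Amer. Math. Soc. \textbf{131} (2003), 2459--2465.

\bibitem{EW2} A.~Edigarian and J.~Wiegerinck, \emph{The pluripolar hull of the graph of a holomorphic function with polar singularities}, Indiana Univ. Math. J. \textbf{52} (2003), 1663--1680; arXiv:math/0208016.

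\bibitem{EW3} A.~Edigarian and J.~Wiegerinck, \emph{Determination of the pluripolar hull of graphs of certain holomorphic functions}, Ann. Inst. Fourier (Grenoble) \textbf{54} (2004), 2085--2104; arXiv:math/0310239.

\bibitem{EJ} T.~Edlund and B.~J\"oricke, \emph{The pluripolar hull of a graph and fine analytic continuation}, Ark. Mat. \textbf{44} (2006), 39--60.

\bibitem{GG} T.~W.~Gamelin and J.~Garnett, \emph{Distinguished homomorphisms and fiber algebras}, Amer. J. Math. \textbf{92} (1970), 455--474.

\bibitem{K} M.~Klimek, \emph{Pluripotential Theory}, London Math. Soc. Monographs 6, Clarendon Press, 1991.

\bibitem{LMP} N.~Levenberg, G.~Martin and E.~A.~Poletsky, \emph{Analytic disks and pluripolar sets}, Indiana Univ. Math. J. \textbf{41} (1992), 515--532.

\bibitem{LP} N.~Levenberg and E.~A.~Poletsky, \emph{Pluripolar hulls}, Michigan Math. J. \textbf{46} (1999), 151--162.

\bibitem{R} T.~Ransford, \emph{Potential Theory in the Complex Plane}, Cambridge University Press, 1995.

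\bibitem{W1} J.~Wiegerinck, \emph{Graphs of holomorphic functions with isolated singularities are complete pluripolar}, Michigan Math. J. \textbf{47} (2000), 191--197.

\bibitem{W2} J.~Wiegerinck, \emph{Plurifine potential theory}, arXiv:1207.0620.

\bibitem{W3} J.~Wiegerinck, \emph{Pluripolar hulls and fine holomorphy}, arXiv:2207.08172.

\bibitem{Z} A.~Zeriahi, \emph{Ensembles pluripolaires exceptionnels pour la croissance partielle des fonctions holomorphes}, Ann. Polon. Math. \textbf{50} (1989), 81--91.

\end{thebibliography}

\end{document}
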